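\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zopen}{\mathcal Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\title[Prescribed holes: a short proof]
{Prescribed holes in the time-frequency plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Dios Pont, Jaming, Liehr and Taylor recently showed that a small enough copy
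of any bounded regular open set, placed at any nonzero point and joined with its
reflection, is the interior of the zero set of an ambiguity function. We give a
short proof of this theorem. We start from an ambiguity function that is nonzero
almost everywhere and cancel it on the prescribed set, using only Fourier series
and the fundamental theorem of calculus. The resulting function is a sum of
three explicit terms with finitely many parameters, and almost every choice of
the parameters works. The argument also shows that the zeros outside the closure
of the two holes can be confined to a null set.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Problem overview}

The cross-ambiguity function of $f,g\in L^2(\R^d)$ is
\begin{equation}\label{eq:def}
\begin{aligned}
 A(f,g)(x,\omega)
 &=\int_{\R^d}f\Bigl(t+\frac x2\Bigr)\overline{g\Bigl(t-\frac x2\Bigr)}
   e^{-2\pi i\omega\cdot t}\,dt\\
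 &=e^{\pi ix\cdot\omega}\int_{\R^d}f(t)\overline{g(t-x)}
   e^{-2\pi i\omega\cdot t}\,dt,
\end{aligned}
\end{equation}
and $A(f)=A(f,f)$ is the ambiguity function of $f$. This note concerns the
possible shapes of the \emph{open zero set}
\[
 \Zopen(f)=\interior\{z\in\R^{2d}:A(f)(z)=0\}.
\]
The question comes from phase retrieval. Up to a rotation of the variables, the
Fourier transform of the spectrogram of $f$ with window $w$ is
$A(f)\overline{A(w)}$. So $\Zopen(w)$ is the region in which the spectrogram
gives no direct access to $A(f)$.

\subsection{Zeros of the ambiguity function}

Ambiguity functions without zeros were studied by Gr\"ochenig, Jaming and
Malinnikova \cite{GJM}. In the wider setting of positive trace class operators,
Kiukas, Lahti, Schultz and Werner \cite[Section~5]{KLSW} constructed a zero set
of positive measure with empty interior. Unbounded open zero sets arise from any
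compactly supported function. Further examples and references can be found in
\cite[Section~1]{DJLT}.

Bounded open zero sets are the subject of the paper \cite{DJLT} by de Dios Pont,
Jaming, Liehr and Taylor. They prove that a nonzero window $w$ with bounded
$\Zopen(w)$ does phase retrieval, that certain annuli never lie in $\Zopen(w)$,
and that small holes can have any shape. The last result is the one we reprove.
To our knowledge, theirs is the only earlier proof.

\subsection{Main results}

An open set is \emph{regular} if it is the interior of its closure.

\begin{theorem}[{\cite[Theorem~1.2]{DJLT}}]\label{thm:main}
Fix $a\in\R^{2d}\setminus\{0\}$ and a nonempty, bounded, regular open set
$\Omega\subset\R^{2d}$. Then there is $b_0>0$ such that, whenever $0<b<b_0$,
some $f\in L^2(\R^d)$ satisfies
\[
 \Zopen(f)=(a+b\Omega)\cup\bigl(-(a+b\Omega)\bigr).
\]
\end{theorem}

We obtain it from a slightly stronger statement. Call a compact set
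$K\subset\R^{2d}$ \emph{realizable} if there is $f\in L^2(\R^d)$ such that
\[
 A(f)=0\ \text{ on }K\cup-K,
 \qquad
 A(f)\neq0\ \text{ almost everywhere outside }K\cup-K.
\]

\begin{theorem}\label{thm:compact}
Let $a\in\R^{2d}\setminus\{0\}$ and $r_a=\frac1{40}\min\{|a|,|a|^{-1}\}$. Every
compact subset of the open ball $B(a,r_a)$ is realizable.
\end{theorem}

Theorem~\ref{thm:main} follows with $b_0=r_a/\sup_{z\in\Omega}|z|$. We thus also
recover the quantitative version \cite[Corollary~4.2]{DJLT}, with the constant
$1/40$ in every dimension.

\subsection{Outline of the proof}

The construction in \cite{DJLT} begins with an ambiguity function that vanishes
on two strips. It then builds up the support one point at a time, in two
infinite inductions. The first induction rests on non-harmonic Fourier series
with prescribed zeros and on second differences of ambiguity functions of cubes.
The second rests on an inductive placement of pairs of small cubes.

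We go in the opposite direction. We begin with a Schwartz function $u$ such that
$A(u)\ne0$ almost everywhere, and we cut out the hole in one step. The tool is
Lemma~\ref{lem:inverse}. It provides a box $Q$, a function $g$ and an explicit
linear operator $T$ such that
\[
 A(g+T\Phi+u)=\Phi+A(u)\quad\text{on }Q
\]
for every test function $\Phi$ on $Q$. Taking $\Phi=-\chi A(u)$, with $\chi=1$
exactly on $K$, produces the required zeros in $Q$. To exclude holes elsewhere,
we multiply $u$ by a scalar and apply a small time-frequency shift. Uniqueness of
the Fourier transform shows that almost every such choice works, and no
information on $A(T\Phi,g)$ outside $Q$ is needed.

Several ideas are taken from \cite{DJLT}: the reduction to a box by covariance,
the cutoff $\chi$, the avoidance of roots of polynomials in a scalar parameter,
and above all the use of a weighted train of cubes, with supports separated so
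that one cross term survives \cite[Lemma~4.3]{DJLT}. Our set $U$ plays a role
similar to that of the periodic set in \cite[Lemma~4.6]{DJLT}. The Fourier series
in the definition of $T$ is an inverse Zak transform \cite[Chapter~8]{Gro}, a
device familiar from the identification of operators by impulse trains
\cite{KP,PW}. What is new here is the exact inverse $T$, the cancellation
against $A(u)$, and the argument with time-frequency shifts. No result of
\cite{DJLT} is used.

\section{Preliminaries on the ambiguity function}

\subsection{Basic facts}

The map $(f,g)\mapsto A(f,g)$ is sesquilinear. The function $A(f,g)$ is
continuous and bounded by $\|f\|_2\|g\|_2$, and it is smooth if $f$ and $g$ are
Schwartz functions. From \eqref{eq:def} we read off that
\begin{equation}\label{eq:sym}
 A(g,f)(z)=\overline{A(f,g)(-z)}.
\end{equation}
We also see that, if $f$ vanishes outside $E$ and $g$ vanishes outside $F$, then
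\begin{equation}\label{eq:support}
 A(f,g)(x,\cdot)=0\qquad\text{for }x\notin E-F.
\end{equation}

For $p=(p',p'')\in\R^d\times\R^d$, write $u_p(t)=e^{2\pi ip'\cdot t}u(t+p'')$ and
$e_p(z)=e^{2\pi ip\cdot z}$. A change of variables gives
\begin{equation}\label{eq:shift}
 A(u_p)=e_p\,A(u).
\end{equation}
Finally, for $B\in\mathrm{GL}(d,\R)$, Plancherel's formula and a change of
variables give
\begin{equation}\label{eq:cov}
 A(\widehat f\,)(x,\omega)=A(f)(-\omega,x),
 \qquad
 A\bigl(|\det B|^{1/2}f\circ B\bigr)(x,\omega)=A(f)(Bx,B^{-T}\omega).
\end{equation}

\subsection{Three facts from real analysis}

We use the following textbook statements.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:analytic} A real-analytic function on $\R^n$ that is not
identically zero is nonzero almost everywhere.
\item\label{F:fourier} If $\mu$ is a nonzero compactly supported distribution on
$\R^{2d}$, then its Fourier transform $p\mapsto\mu(e_p)$ is real-analytic and not
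identically zero \cite[Section~7.1]{Hor}.
\item\label{F:cutoff} If $Q\subset\R^n$ is open and $K\subset Q$ is compact, then
there is $\chi\in C_c^\infty(Q)$ with $\{\chi=1\}=K$.
\end{enumerate}
For \ref{F:cutoff}, write $\R^n\setminus K=\bigcup_{j\ge1}\{\phi_j>0\}$ with
nonzero test functions $\phi_j\ge0$. Take $\beta\in C_c^\infty(Q)$ with
$0\le\beta\le1$ and $\beta=1$ on $K$, and set
$\chi=\beta/(1+\sum_j2^{-j}\phi_j/\|\phi_j\|_{C^j})$.

\section{Local realization}

Throughout this section, $J\subset\R^d$ is any translate of
$(-\frac12,\frac12)^d$, and
\[
 \ell=\frac1{25},\qquad
 I=(\ell,2\ell)\times\Bigl(-\frac\ell2,\frac\ell2\Bigr)^{d-1},\qquad
 Q=I\times J.
\]

\begin{proposition}\label{prop:local}
Every compact set $K\subset Q$ is realizable.
\end{proposition}

\subsection{Reduction to the box}

We first explain why the proposition suffices.

\begin{proof}[Proof of Theorem~\ref{thm:compact} assuming
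Proposition~\ref{prop:local}]
Let $K\subset B(a,r_a)$ be compact, and write $a=(x_0,\omega_0)$. If $S$ is
either of the linear maps in \eqref{eq:cov} and $SK$ is realizable, then so is
$K$. Using the first map, we may assume that $|x_0|\ge|\omega_0|$.

Put $\lambda=3\ell/(2|x_0|)$, and choose an orthogonal matrix $O$ such that
$\lambda Ox_0$ is the center $(3\ell/2,0,\dots,0)$ of $I$. Since
$|a|/\sqrt2\le|x_0|\le|a|$, we have $\lambda r_a<\ell/2$ and $r_a/\lambda<1/2$.
Hence $S(x,\omega)=(\lambda Ox,\lambda^{-1}O\omega)$ maps $B(a,r_a)$ into
$I\times J$, where $J$ is centered at $\lambda^{-1}O\omega_0$. This is the second
map in \eqref{eq:cov} with $B=\lambda O$, and $SK$ is realizable by
Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0<b<b_0=r_a/\sup_{z\in\Omega}|z|$, the compact set $K=a+b\overline\Omega$
lies in $B(a,r_a)$. Let $f$ realize it. The open set
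$\Zopen(f)\setminus(K\cup-K)$ has measure zero, so it is empty. Therefore
$\Zopen(f)=\interior(K\cup-K)$. The compact sets $K$ and $-K$ are disjoint
because $r_a<|a|$, and $\interior K=a+b\Omega$ because $\Omega$ is regular. The
theorem follows.
\end{proof}

\subsection{Prescribing the ambiguity function on the box}

Let
\[
 U=\{t\in\R^d:\dist(t_1,\Z)\ge4\ell\}.
\]

\begin{lemma}\label{lem:inverse}
There are a function $g\in L^2(\R^d)$ and a linear map
$T:C_c^\infty(Q)\to L^2(\R^d)$ with $\|T\Phi\|_2\le C\|\Phi\|_{C^{3d}}$ such that
\[
 A(g+T\Phi+v)=\Phi+A(v)\quad\text{on }Q
\]
for every $\Phi\in C_c^\infty(Q)$ and every $v\in L^2(\R^d)$ that vanishes
outside $U$.
\end{lemma}

\begin{proof}
Put $w_n=(1+|n|)^{-d}$ for $n\in\Z^d$, so that $\sum_nw_n^2<\infty$, and let
\[
 g=\sum_{n\in\Z^d}w_n\mathbf 1_{n+(-\ell,0)^d}.
\]
Given $\Phi\in C_c^\infty(Q)$, define
\[
 \Psi(t,\omega)=\partial_{t_1}\cdots\partial_{t_d}
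   \bigl(e^{-\pi it\cdot\omega}\Phi(t,\omega)\bigr),
 \qquad
 c_n(t)=\int_J\Psi(t,\eta)e^{2\pi i\eta\cdot(t+n)}\,d\eta\quad(t\in I).
\]
The $c_n(t)$ are the Fourier coefficients of the test function
$\eta\mapsto\Psi(t,\eta)e^{2\pi i\eta\cdot t}$ on the unit cube $J$. Integrating
by parts $2d$ times gives $|c_n(t)|\le Cw_n^2\|\Phi\|_{C^{3d}}$. Hence
\begin{equation}\label{eq:series}
 \sum_{n\in\Z^d}c_n(t)e^{-2\pi i\omega\cdot(t+n)}=\Psi(t,\omega),
 \qquad(t,\omega)\in Q,
\end{equation}
with absolute and uniform convergence. Define $h=T\Phi$ by
\[
 h(t+n)=\frac{c_n(t)}{w_n}\quad(t\in I,\ n\in\Z^d),
 \qquad h=0\ \text{ outside }I+\Z^d.
\]
Then $T$ is linear, and the bound on $c_n$ gives the bound on $\|T\Phi\|_2$.

Fix $(x,\omega)\in Q$, and write $t<x$ if $t_j<x_j$ for all $j$. For $t\in I$ we
have $t-x\in(-\ell,\ell)^d$. So $g(t+n-x)$ equals $w_n$ if $t<x$, and it is zero
otherwise. By \eqref{eq:def}, \eqref{eq:series} and the fundamental theorem of
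calculus in each variable,
\begin{align*}
 A(h,g)(x,\omega)
 &=e^{\pi ix\cdot\omega}\sum_{n\in\Z^d}\int_{\{t\in I:\,t<x\}}
   c_n(t)e^{-2\pi i\omega\cdot(t+n)}\,dt\\
 &=e^{\pi ix\cdot\omega}\int_{\{t<x\}}\Psi(t,\omega)\,dt
 =\Phi(x,\omega).
\end{align*}

Besides $A(h,g)$ and $A(v)$, the expansion of $A(g+h+v)$ has seven terms. The
function $g$ vanishes unless $t_1\in(-\ell,0)+\Z$, and $h$ vanishes unless
$t_1\in(\ell,2\ell)+\Z$. By \eqref{eq:support}, it follows that
\begin{itemize}
\item $A(g)$ and $A(h)$ vanish unless $x_1\in(-\ell,\ell)+\Z$;
\item $A(g,h)$ vanishes unless $x_1\in(-3\ell,-\ell)+\Z$;
\item the four terms that pair $v$ with $g$ or $h$ vanish unless
$\dist(x_1,\Z)>2\ell$.
\end{itemize}
On $Q$ we have $\ell<x_1<2\ell$, so all seven terms vanish there.
\end{proof}

\begin{remark}
The case $v=0$ says that every test function on $Q$ is the restriction to $Q$ of
an ambiguity function.
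\end{remark}

\subsection{A function without holes}

Let $\theta\ge0$ be a smooth $1$-periodic function on $\R$ that is positive
exactly on $(\frac15,\frac45)+\Z$. Consider the Schwartz function
\[
 u(t)=\theta(t_1)e^{-|t|^2}.
\]
Since $\frac15=5\ell$, the shift $u_p$ vanishes outside $U$ whenever $|p|<\ell$.

\begin{lemma}\label{lem:u}
The function $A(u)$ is nonzero almost everywhere.
\end{lemma}

\begin{proof}
Fix $x$. The continuous function $t\mapsto u(t+x/2)u(t-x/2)$ is nonnegative and
has Gaussian decay. It is not identically zero, because any two arcs of length
$3/5$ in $\R/\Z$ meet. Its Fourier transform $A(u)(x,\cdot)$ is therefore
real-analytic and positive at the origin. Now apply \ref{F:analytic} and Fubini's
theorem.
\end{proof}

\subsection{Cutting out the hole}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By \ref{F:cutoff}, choose $\chi\in C_c^\infty(Q)$ with $\{\chi=1\}=K$. For
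$s\in\R$ and $p\in\R^{2d}$ with $|p|<\ell$, set
\[
 f_{s,p}=g+s\,u_p-s^2h_p,
 \qquad\text{where}\quad h_p=T\bigl(e_p\,\chi\,A(u)\bigr).
\]
Lemma~\ref{lem:inverse} and \eqref{eq:shift} give
\begin{equation}\label{eq:onQ}
 A(f_{s,p})=s^2e_p\,(1-\chi)\,A(u)\quad\text{on }Q.
\end{equation}
In particular, $A(f_{s,p})$ vanishes on $K$, and by \eqref{eq:sym} also on $-K$.

Fix $z\notin K\cup-K$ with $A(u)(z)\neq0$. We claim that
\begin{equation}\label{eq:claim}
 A(f_{s,p})(z)\neq0\quad\text{for almost every }(s,p).
\end{equation}
For $z\in Q\cup-Q$, this is immediate from \eqref{eq:onQ} and \eqref{eq:sym}.
Suppose that $z\notin Q\cup-Q$. The map $s\mapsto A(f_{s,p})(z)$ is a polynomial,
and its coefficient of $s^2$ is
\[
 \gamma(p)=A(u)(z)\,e_p(z)-A(h_p,g)(z)-A(g,h_p)(z).
\]
For $\varphi\in C^\infty(\R^{2d})$, put
$\varphi^*(\zeta)=\overline{\varphi(-\zeta)}$ and define
\[
 \mu_+(\varphi)=A\bigl(T(\varphi\,\chi A(u)),\,g\bigr)(z),
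 \qquad
 \mu_-(\varphi)=A\bigl(g,\,T(\varphi^*\chi A(u))\bigr)(z).
\]
Both functionals are complex linear. By the bound on $T$, they are distributions,
supported in $\supp\chi\subset Q$ and in $-\supp\chi\subset-Q$, respectively.
Since $e_p^*=e_p$, we have
\[
 \gamma(p)=\mu(e_p),\qquad\text{where}\quad
 \mu=A(u)(z)\,\delta_z-\mu_+-\mu_-.
\]
The compactly supported distribution $\mu$ is nonzero, since it equals
$A(u)(z)\delta_z$ near $z$. By \ref{F:fourier} and \ref{F:analytic}, we have
$\gamma(p)\neq0$ for almost every $p$. For each such $p$, the polynomial
$s\mapsto A(f_{s,p})(z)$ has only finitely many roots. This proves
\eqref{eq:claim}.

By Lemma~\ref{lem:u}, the claim applies to almost every $z\notin K\cup-K$. The
map $(s,p)\mapsto f_{s,p}$ is continuous into $L^2(\R^d)$, so $A(f_{s,p})(z)$ is
jointly continuous in $(s,p,z)$. Fubini's theorem now shows that, for almost
every $(s,p)$, the function $A(f_{s,p})$ is nonzero almost everywhere outside
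$K\cup-K$. Any such $f_{s,p}$ realizes $K$.
\end{proof}

\end{document}
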